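\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\calclayout

\title{The number of integral points on cubic twists of Mordell curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{abstract}
Let $k$ be a non-zero integer. Assuming the $abc$ conjecture, we prove that the curves $y^2=x^3+kB^2$ with $1\leq B\leq N$ have in total $\sim c_kN^{\frac23}(\log N)^{\rho}$ integral points with $x\neq0$. Here $c_k>0$ is explicit, $\rho=2$ if $k$ is a square, and $\rho=1$ otherwise. The formula is unconditional once we omit the rescalings of points with $x>B^{2.01}$. In particular the order of magnitude $N^{\frac23}$ predicted by Chan is too small. Under $abc$, we deduce an asymptotic formula for the number of elliptic curves over $\QQ$ whose minimal discriminant is bounded and lies in a given square class.
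\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a non-zero integer. The cubic twists of the Mordell curve $y^2=x^3+k$ are the curves
\[E_B:y^2=x^3+kB^2,\qquad B=1,2,3,\dots.\]
Put
\[E_B^*(\ZZ)\coloneqq\{(x,y)\in\ZZ^2:y^2=x^3+kB^2,\ x\neq0\}.\]
The condition $x\neq0$ only removes the two torsion points that every $E_B$ has when $k$ is a square. Our aim is to count the integral points in this family. Set $(\rho,\gamma)=(2,\frac1{18})$ if $k$ is a square and $(\rho,\gamma)=(1,\frac23)$ if it is not, and define
\begin{gather*}
\mathcal A\coloneqq\frac12\int_{-\infty}^\infty\frac{du}{|u^2-k|^{\frac23}},\qquad
\sigma_p\coloneqq1+\Big(1-\frac1p\Big)\sum_{e\geq1}\frac{\#\{w\bmod p^{3e}:w^2\equiv k\}}{p^e},\\
c_k\coloneqq\gamma\mathcal A\prod_p\Big(1-\frac1p\Big)^\rho\sigma_p .
\end{gather*}
For $p\nmid2k$ we have $\sigma_p=1+(1+(\frac kp))/p$, so the product, taken over increasing $p$, converges to a positive number.

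\begin{theorem}\label{theorem:abc}
Assume the $abc$ conjecture. For every integer $k\neq0$,
\[\sum_{1\leq B\leq N}\#E_B^*(\ZZ)=c_kN^{\frac23}(\log N)^\rho\left(1+O_k\left(\frac{\log\log N}{\log N}\right)\right).\]
\end{theorem}

The hypothesis enters at one place only. A \emph{rescaling} of $(x,y)\in E_B^*(\ZZ)$ is a point $(n^2x,n^3y)\in E^*_{n^3B}(\ZZ)$, where $n$ is a positive integer. Call a point \emph{exceptional} if it is a rescaling of a point with $x>B^{2.01}$. The $abc$ conjecture allows only finitely many points with $x>B^{2.01}$ in the whole family, and hence only $O_k(N^{\frac13})$ exceptional points with $B\leq N$. The next two theorems are unconditional.

\begin{theorem}\label{theorem:points}
For every integer $k\neq0$,
\[\sum_{1\leq B\leq N}\#\{P\in E_B^*(\ZZ):P\text{ not exceptional}\}=c_kN^{\frac23}(\log N)^\rho\left(1+O_k\left(\frac{\log\log N}{\log N}\right)\right).\]
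\end{theorem}

\begin{theorem}\label{theorem:curves}
For every integer $k\neq0$ and all large $N$,
\[\#\{1\leq B\leq N:B\text{ cube-free},\ E_B^*(\ZZ)\neq\varnothing\}\gg_kN^{\frac23}(\log N)^\rho.\]
\end{theorem}

By Theorem~\ref{theorem:abc}, this lower bound has the correct order if $abc$ holds.

The family $E_B$ was studied by Chan~\cite{Chan}. For non-square $k$, she proved that $O_k(N(\log\log N/\log N)^{\frac12})$ of the curves with $B\leq N$ have an integral point, and that those with $B$ cube-free have $O_k(N)$ integral points in total. She gave lower bounds of order $N^{\frac23}$ and predicted that this is the true order of both counts, for every $k$. Theorem~\ref{theorem:curves} shows that both predictions fail by a power of $\log N$, while Theorem~\ref{theorem:abc} confirms her exponent $\frac23$ under $abc$.

We have not been able to bound the exceptional points unconditionally; any bound $o(N^{\frac23}(\log N)^\rho)$ would give the asymptotic formula. Two proofs of Vojta's conjecture with truncated counting functions, which contains $abc$, were announced in December 2026 (see the account in~\cite{Blowups}). We have not examined them, so we keep $abc$ as a hypothesis.

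The $abc$ conjecture still permits $x$ to be as large as $N^{2+\epsilon}$, whereas the main term comes from $x$ near $N^{\frac23}$. Most of our work concerns the range in between. We factor in $\QQ(\sqrt k)$, which takes the place of Chan's discriminant-lowering procedure and produces rational points close to a curve in $\mathbb P^1\times\mathbb P^1$. An argument with bilinear forms, in the spirit of Huxley~\cite{Huxley} and Elkies~\cite{Elkies}, handles $x\leq N^{2-\epsilon}$ and so just falls short. To pass $N^2$ we use auxiliary forms of higher degree, as in the approximate determinant method of Heath-Brown~\cite{HBpowers} and Reuss~\cite{Reuss}. The usual bounds for points on the auxiliary curves lose too much here. We show instead that the short intervals containing more than eight points are sparse.

The problem is tied to counting elliptic curves through the relation $c_4^3-c_6^2=1728\Delta$. Brumer and McGuinness~\cite{BM} conjectured an asymptotic formula for the number of elliptic curves over $\QQ$ of bounded minimal discriminant, and Chan and Koymans~\cite{CK} recently proved it under $abc$. Their error term is $N^{\frac43+\epsilon}$ for discriminants up to $N^2$, so it says nothing about a single square class. Our method gives the corresponding formula for each class.

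\begin{corollary}\label{cor:disc}
Assume the $abc$ conjecture, and let $D$ be a squarefree integer. There is a constant $C_D>0$ such that the number of elliptic curves over $\QQ$ with $j\neq0$, whose minimal discriminant lies in $D\cdot(\QQ^\times)^2$ and has absolute value at most $X$, is asymptotic to
\[C_DX^{\frac13}\log X\quad\text{if }D\neq-3,\qquad C_DX^{\frac13}(\log X)^2\quad\text{if }D=-3.\]
\end{corollary}

From now on all constants may depend on $k$.

\section{Heuristics}
For $\tau=(t_1,t_2)$, put
\begin{equation}\label{eq:param}
x(\tau)=t_1^2-kt_2^2,\qquad y(\tau)=t_1x(\tau),\qquad B(\tau)=t_2x(\tau).
\end{equation}
This parametrises the surface $y^2=x^3+kB^2$. Substituting $t_1=ut_2$ shows that the region $0<B(\tau)\leq N$ has area $\mathcal AN^{\frac23}$, which is the order of magnitude predicted in~\cite{Chan}. The rest of this section is motivation and is not used in the proofs.

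The values~\eqref{eq:param} can be integers when $\tau$ has a denominator. The set of $\tau\in\QQ_p^2$ at which they lie in $\ZZ_p$ has measure $\sigma_p$, and $\prod_p\sigma_p$ diverges. It is natural to truncate this product by the denominator $d$ of $\tau$. The relevant $\tau$ lie in lattices of covolume $d$, and a lattice should contribute its expected share if it has a basis of length less than $N^{\frac13}$.

For non-square $k$ this means $d\leq N^{\frac23}$, which gives the factor $\frac23\log N$. For square $k$ the lattices correspond to factorisations $d=d_1d_2$, and the basis vectors have lengths about $d_1^2/d_2$ and $d_2^2/d_1$. The permitted pairs $(\log d_1,\log d_2)$ then fill a quadrilateral of area $\frac1{18}(\log N)^2$.

\section{Lattices}
\subsection{Relation to integral points}
By a \emph{point} we mean a triple $(x,y,B)$ with $B\geq1$ and $(x,y)\in E_B^*(\ZZ)$.

\begin{lemma}\label{lemma:corr}
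The formulas~\eqref{eq:param} give a bijection between the points and the vectors $\tau=(r,s)/d$, where $d\geq1$, $r$ and $s$ are integers such that
\[\gcd(s,d)=1,\qquad d^3\mid r^2-ks^2,\qquad s(r^2-ks^2)>0.\]
\end{lemma}
\begin{proof}
Such a vector clearly gives a point, and it is recovered as $\tau=(y,B)/x$. Conversely, given a point, let $g=\gcd(x,B)$. Then $g\mid y$, and we take $d=|x|/g$ and $(r,s)=\pm(y,B)/g$, with the sign of $x$. Then $\gcd(s,d)=1$ and $r^2-ks^2=\pm gd^3$, with the same sign.
\end{proof}

Call the point \emph{primitive} if $\gcd(r,s)=1$. A \emph{type} is a pair $(d,w)$, where $d\geq1$ and $w$ is a square root of $k$ modulo $d^3$. The type of a point is given by $r\equiv ws\bmod d^3$. Every point is the rescaling, by $n=\gcd(r,s)$, of a primitive point of the same type. The points of type $(d,w)$ lie in the lattice
\[\Lambda_{d,w}\coloneqq\{(r,s)/d:r,s\in\ZZ,\ r\equiv ws\bmod d^3\},\]
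which has covolume $d$. Writing $r=ws+d^3a$, we have on this lattice
\begin{equation}\label{eq:q}
x=dq,\quad y=rq,\quad B=sq,\qquad\text{where }q=d^3a^2+2was+\frac{w^2-k}{d^3}s^2
\end{equation}
is an integral quadratic form in $(a,s)$ of discriminant $4k$.

\subsection{The shape of the lattices}
Let $K=\QQ[\theta]$ be the quadratic algebra with $\theta^2=k$, and let $\OO$ be its maximal order. If $k$ is a square then $\OO=\ZZ\times\ZZ$ and every prime splits.

\begin{lemma}\label{lemma:ideal}
To each type $(d,w)$ we can attach an ideal $\fd\subseteq\OO$, composed of split primes no two of which are conjugate, such that $d/\Nm\fd$ is an integer dividing $4k$ and
\[\fd^3\mid2k(r+s\theta)\qquad\text{for all }(r,s)/d\in\Lambda_{d,w}.\]
Each ideal is attached to $O(1)$ types.
\end{lemma}
\begin{proof}
Let $p^e\parallel d$ with $e\geq1$. The product of $w+\theta$ and $w-\theta$ is divisible by $p^{3e}$, and their difference is $2\theta$. If $p$ does not split, they have the same valuation at the prime above $p$, so $p^{3e}\mid4k$. If $p$ splits, then $\mathfrak p^{3e}\mid2k(w+\theta)$ for one of the primes $\mathfrak p$ above $p$. Choose such a $\mathfrak p$, depending only on $w\bmod p^{3e}$, and put $\fd=\prod\mathfrak p^e$. Finally, $\fd$ determines $d$ up to $O(1)$ choices, and it determines $2kw$ modulo $(\Nm\fd)^3$.
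\end{proof}

If $k$ is a square, write $\fd=d_1\ZZ\times d_2\ZZ$. Define
\[\mu=\mu(d,w)\coloneqq\begin{cases}\max(d_1,d_2)^3/(d_1d_2)&\text{if $k$ is a square},\\ d^{\frac12}&\text{otherwise},\end{cases}\]
so that $d\ll\mu^2$. A \emph{block} is the set of types for which $d_1$ and $d_2$ (if $k$ is a square) or $\Nm\fd$ (if it is not) lie in given dyadic intervals. Counting ideals shows that for every block
\begin{equation}\label{eq:block}
\sum_{(d,w)\text{ in the block}}\frac1d\ll1.
\end{equation}

\begin{lemma}\label{lemma:shape}
Write $\tau_\pm=t_1\pm t_2\sqrt k\in\mathbb C$.
\begin{enumerate}
\item Every non-zero $\tau\in\Lambda_{d,w}$ has $|\tau|\gg d/\mu$. If $x(\tau)\neq0$, then $|\tau|\gg\mu$.
\item The number of $\tau\in\Lambda_{d,w}$ with $0<|\tau_+|\leq T_+$ and $0<|\tau_-|\leq T_-$ is $\ll T_+T_-/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k$ is a square, then $\tau_+$ and $\tau_-$ are integer multiples of $d_1^3/(2kd)$ and $d_2^3/(2kd)$, which gives both claims. Otherwise $|\tau_+\tau_-|\geq d$ for all non-zero $\tau\in\Lambda_{d,w}$, by~\eqref{eq:q}. This gives (1). For (2) we may suppose that $T_+T_-\geq d$, and that $T_+=T_-$ if $k<0$. The region can then be cut into $O(T_+T_-/d)$ pieces in which all differences satisfy $|\tau_+\tau_-|<d$. Each piece holds at most one lattice point.
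\end{proof}

Fix a sufficiently large constant $C_1$.

\begin{lemma}\label{lemma:small}
The number of points with $B\leq N$, $|x|\leq C_1N^{\frac23}$ and type in a given block is $\ll N^{\frac23}$.
\end{lemma}
\begin{proof}
These points satisfy $|\tau_+\tau_-|\,|\tau_\pm|=|y\pm B\sqrt k|\ll N$. The sum of $T_+T_-$ over integral powers of $2$ with $T_+T_-\max(T_+,T_-)\ll N$ is $O(N^{\frac23})$. Now apply Lemma~\ref{lemma:shape}(2) and~\eqref{eq:block}.
\end{proof}

\section{Spacing the large points}
This section proves the estimate on which the paper rests.

\begin{proposition}\label{prop:large}
Let $N\geq1$ and $Z\geq C_1N^{\frac23}$. The number of primitive points with $B\leq N$, $Z\leq x\leq2Z$ and type in a given block is
\begin{equation}\label{eq:easy}
\ll NZ^{-\frac12}+Z^{\frac12}.
\end{equation}
If $Z\leq N^{2.01}$, then it is also
\begin{equation}\label{eq:hard}
\ll NZ^{-\frac12}+N^{\frac23-\frac1{500}}.
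\end{equation}
\end{proposition}

\subsection{Rational points near a curve}
Choose $U\geq1$ so that $d\asymp U^2$ on the block, and put
\[A\coloneqq Z^{\frac12}/U,\qquad\delta\coloneqq NZ^{-\frac32},\qquad E\coloneqq1+Z\delta.\]
Then $\delta\leq C_1^{-3/2}$ is small. We may assume $A\gg1$, because $d\mid x$.

Take a point counted in the proposition. If $k$ is a square, let $\xi=(d_1,d_2)\in\OO$. Otherwise choose $\mathfrak c$ from a fixed finite set of integral ideals so that $\fd\mathfrak c$ is principal, and choose a generator $\xi$ with both conjugates of size $\asymp U$. By Lemma~\ref{lemma:ideal} there is a fixed integer $C\neq0$ such that
\begin{equation}\label{eq:factor}
C(r+s\theta)=\lambda\xi^3,\qquad\lambda\in\OO,\qquad|\Nm\lambda|\asymp x/d\asymp A^2.
\end{equation}
The rational integers dividing $\xi$ are bounded, by the form of $\fd$. So are those dividing $\lambda$, since $\gcd(r,s)=1$.

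Let $\iota=\theta/\sqrt{|k|}\in K\otimes\RR$, so that $\iota^2=\varsigma$ is the sign of $k$. The \emph{slope} of $a+b\iota$ is $b/a$. The slope of $(1+X\iota)^{-3}$ is
\[f(X)\coloneqq-\frac{3X+\varsigma X^3}{1+3\varsigma X^2}=-3X+O(X^3).\]
The function
\[\Psi_{X_0}(X)\coloneqq\frac{X-X_0}{f(X)-f(X_0)}\]
is analytic near $(X_0,X)=(0,0)$, and $\Psi_0''(0)=-\frac{16}9\varsigma$. Fix $0<c_0<\frac1{10}$ so small that $|f'(X)|\asymp1$ and $|\Psi_{X_0}''(X)|\asymp1$ for $|X|,|X_0|\leq c_0$.

The elements $\xi$ lie in one multiplicative translate of a fixed compact subset of $(K\otimes\RR)^\times$. After dividing the points into $O(1)$ sets, we may therefore assume that there is a single $\xi_0\in K\otimes\RR$ of norm $\pm1$ such that
\[\xi/\xi_0=u(1+X\iota),\qquad u\asymp U,\quad|X|\leq c_0.\]
The slope of~\eqref{eq:factor} is $B\sqrt{|k|}/y\ll\delta$. Hence
\[\lambda\xi_0^3=v(1+Y\iota),\qquad|v|\asymp A,\quad Y=f(X)+O(\delta).\]
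Let $\cS$ be the set of pairs $(X,Y)$ that arise, and keep one $(\lambda,\xi)$ for each. The pair $(X,Y)$ determines $\lambda$ and $\xi$, and hence the point, up to $O(1)$ choices. So it suffices to bound $\#\cS$.

The lattices $\xi_0^{-1}\OO$ and $\xi_0^3\OO$ have the same covolume as $\OO$. Distinct values of $X$ thus differ by $\gg U^{-2}$, and distinct values of $Y$ by $\gg A^{-2}$. Either coordinate confines the other to an interval of length $O(\delta)$, so
\begin{equation}\label{eq:trivial}
\#\cS\ll\min(A,U)^2+Z\delta.
\end{equation}
This proves~\eqref{eq:easy}. In the next two subsections we assume that
\begin{equation}\label{eq:sep}
\max(A,U)^2\delta\text{ is less than a sufficiently small constant.}
\end{equation}
Distinct elements of $\cS$ then satisfy $|Y_1-Y_2|\asymp|X_1-X_2|>0$.

\subsection{Points in a hyperplane}
To $(X_i,Y_i)\in\cS$ attach the vector $p_i=\lambda_i\otimes\xi_i$ in the lattice $\OO\otimes_\ZZ\OO$ of rank $4$. In our coordinates it is $u_iv_i(1,X_i,Y_i,X_iY_i)$. For distinct indices $a,b,c,e$, let $D(a,b,c,e)$ be the determinant with rows $(1,X_i,Y_i,X_iY_i)$. Either it vanishes or it is $\gg Z^{-2}$ in absolute value. Translate $(X_a,Y_a)$ to the origin and divide the other rows by $Y_i-Y_a$. This gives
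\begin{equation}\label{eq:det}
D(a,b,c,e)=\pm\prod_{i=b,c,e}(Y_i-Y_a)\cdot\det(1,X_i,\psi_i)_{i=b,c,e},
\end{equation}
where
\begin{equation}\label{eq:psi}
\psi_i\coloneqq\frac{X_i-X_a}{Y_i-Y_a}=\Psi_{X_a}(X_i)+O\left(\frac\delta{|X_i-X_a|}\right).
\end{equation}
The same operations show that any three of the $p_i$ are linearly independent. If the four values $X_i$ lie in an interval of length $h$, then~\eqref{eq:det} and~\eqref{eq:psi} give
\begin{equation}\label{eq:detbound}
D(a,b,c,e)\ll h^6+\delta h^3.
\end{equation}

\begin{lemma}\label{lemma:plane}
A hyperplane contains $O(E)$ of the vectors $p_i$.
\end{lemma}
\begin{proof}
We may assume that the hyperplane $\Pi$ is spanned by three of them. Suppose it contains four whose values $X_i$ are pairwise at least $\ell$ apart. By~\eqref{eq:det}, the second divided difference of the $\psi_i$ is zero. By~\eqref{eq:psi} it equals $\frac12\Psi''_{X_a}(X)+O(\delta/\ell^3)$ for some $X$, so $\ell\ll\delta^{\frac13}$. The values $X_i$ with $p_i\in\Pi$ therefore lie in three intervals of length $O(\delta^{\frac13})$, and we restrict to one of these.

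Write $\lambda_1\bar\lambda_2=L_1+L_2\iota$ and $\xi_1\bar\xi_2=M_1+M_2\iota$, and define a bilinear form on $\OO\otimes\OO$ by
\[\langle\lambda_1\otimes\xi_1,\lambda_2\otimes\xi_2\rangle\coloneqq L_2M_1+3L_1M_2.\]
(This comes from the first Pad\'e approximant to the cube root, as in Thue's method.) Its values lie in a fixed discrete subgroup of $\RR$. In coordinates it is $\pm u_1v_1u_2v_2$ times
\[(3X_1+Y_1)-(3X_2+Y_2)+\varsigma(X_1+3Y_1)X_2Y_2-\varsigma X_1Y_1(X_2+3Y_2),\]
so it is alternating and non-degenerate. For two elements of $\cS$, the product $\lambda_1\bar\lambda_2(\xi_1\bar\xi_2)^3$ has slope $O(\delta)$. Hence $L_2/L_1=f(M_2/M_1)+O(\delta)$. Since $L_1M_1\ll Z$ and $M_2/M_1\ll|X_1-X_2|$, we get
\[\langle p_1,p_2\rangle\ll Z(|X_1-X_2|^3+\delta)\ll E.\]

The restriction of the form to $\Pi$ has a rational line as kernel. Dividing by it sends the $p_i$ to vectors in $\ZZ^2$ whose pairwise determinants are $O(E)$. Each line through the origin receives at most two of the $p_i$, since any three are independent. If the images span the plane, take two of them, $z_1$ and $z_2$, with largest determinant. All the images lie in $[-1,1]z_1+[-1,1]z_2$, which has $O(E)$ lattice points.
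\end{proof}

\begin{lemma}\label{lemma:interval}
The number of elements of $\cS$ with $X$ in an interval of length $H$ is $\ll E+Z^{\frac13}E^{\frac12}H$.
\end{lemma}
\begin{proof}
Order these elements by $X$. Starting from the left, cut the sequence into runs, making each run as long as possible subject to its vectors lying in a hyperplane. The last run has $O(E)$ elements. Consider any other run. Let it have $n\geq3$ elements, let $e$ be the index of the next element, and let $h$ be the distance from the first value of $X$ in the run to $X_e$. The numbers $h$ add up to at most $H$, so it suffices to prove that $n\ll Z^{\frac13}E^{\frac12}h$.

For distinct $a,b,c$ in the run, put $V_{abc}=|(X_a-X_b)(X_a-X_c)(X_b-X_c)|$. We claim that the ratios $|D(a,b,c,e)|/V_{abc}$ all have the same order of magnitude. Fix $a$. By~\eqref{eq:det}, the pairs $(X_i,\psi_i)$ from the run lie on the graph of a linear function $\mathcal L$, and
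\[|D(a,b,c,e)|\asymp V_{abc}\,|Y_e-Y_a|\,|\psi_e-\mathcal L(X_e)|.\]
So triples with a common index have comparable ratios. Any two triples both meet a third, and the claim follows.

Next, $\max V_{abc}\gg n^3\min V_{abc}$. To see this for large $n$, split the run at its middle element into halves spanning lengths $\ell_1\leq\ell_2$. The first, middle and last elements give $V_{abc}\geq\ell_1^3$. Some three consecutive elements of the shorter half give $V_{abc}\ll(\ell_1/n)^3$.

None of the determinants $D(a,b,c,e)$ vanishes. Comparing the largest with the smallest and using~\eqref{eq:detbound}, we obtain $n^3\ll Z^2(h^6+\delta h^3)$. Also $n\ll E$ by Lemma~\ref{lemma:plane}. Therefore
\[n\ll\min(E,Z^{\frac23}h^2)+Z^{\frac13}E^{\frac13}h\ll Z^{\frac13}E^{\frac12}h.\qedhere\]
\end{proof}

\subsection{Crowded intervals}
When $Z=N^2$, Lemma~\ref{lemma:interval} gives only $\#\cS\ll N^{\frac23}$. We now show that the density it allows can be reached on only a small part of $[-c_0,c_0]$.

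\begin{lemma}\label{lemma:crowded}
We have $\#\cS\ll EZ^{0.33}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:interval} we may assume that $Z$ is large and $E\leq Z^{0.01}$. Put
\[h=Z^{-0.33},\qquad Q=Z^{\frac13}h=Z^{\frac1{300}},\]
so that $\delta\leq h^3$. Divide $[-c_0,c_0]$ into intervals $I$ of equal length $\asymp h$. Call $I$ \emph{crowded} if more than eight elements of $\cS$ have $X\in I$. The other intervals contribute $O(1/h)$ in total. Each crowded interval contributes $O(EQ)$ by Lemma~\ref{lemma:interval}. So it suffices to show that the crowded intervals have total length $O(1/Q)$.

Let $G(\lambda,\xi)$ be a form of bidegree $(i,j)$, with $i,j\leq2$, which has integer coefficients with respect to a $\ZZ$-basis of $\OO$. Put
\[G^*(X,W)\coloneqq G\big(\xi_0^{-3}((1-X\iota)^3+\delta W\iota),\ \xi_0(1+X\iota)\big).\]
This polynomial has degree at most $m(G)\coloneqq3i+j$ in $X$. For an interval $J$, define
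\[\|G\|_J\coloneqq A^iU^j\max_{X\in J,\ |W|\leq C_2}|G^*(X,W)|.\]
If the constant $C_2$ is large enough, then $G(\lambda,\xi)\ll\|G\|_J$ at every element of $\cS$ with $X\in J$. Let $RJ$ be the interval with the same centre as $J$ and $R$ times its length. Norms on polynomials of bounded degree are equivalent, so after rescaling $J$ we find that
\begin{equation}\label{eq:norms}
\|G\|_{RJ}\ll R^{m(G)}\|G\|_J\quad(R\geq1),\qquad\|G_1G_2\|_J\asymp\|G_1\|_J\|G_2\|_J.
\end{equation}

\emph{Step 1: a small form on each interval.} Let $X_0$ be the centre of $I$, and put $X'=X-X_0$ and $Y'=Y-f(X_0)$. The polynomials
\[b_0=1,\quad b_1=X',\quad b_2=X'Y',\quad b_3=Y'-f'(X_0)X'-\frac{f''(X_0)}{2f'(X_0)}X'Y'\]
form a basis in bidegree $(1,1)$. For $X\in I$ and $Y=f(X)+O(\delta)$ we have $b_l\ll h^l$. The ten products $b_lb_{l'}$ satisfy one linear relation, in which $b_1^2$ occurs. The other nine form a basis in bidegree $(2,2)$. Its determinant with respect to the monomials is continuous and non-zero in $X_0$, hence of size $\asymp1$. The weights $l+l'$ of these nine products are $0,1,2,3,3,4,4,5,6$, with sum $28$.

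The integral forms of bidegree $(2,2)$ give a lattice of covolume $\asymp1$ in this space, because $\xi_0$ has norm $\pm1$. By Minkowski's theorem there is a non-zero one, $F$, whose coefficient at $b_lb_{l'}$ is $O(h^{28/9-l-l'})$. Then
\[\|F\|_I\ll Zh^{\frac{28}9}=Q^{-8}=Q^{-m(F)}.\]
Factor $F$ over $\ZZ$. As $m$ is additive, \eqref{eq:norms} shows that some non-constant primitive irreducible factor $G_I$ satisfies
\[\|G_I\|_I\leq C_3Q^{-m(G_I)}\]
for a constant $C_3$. We identify forms which differ by a sign.

\emph{Step 2: different forms repel.} Let $G$ be one of the forms $G_I$ with $I$ crowded. The set of $X\in[-c_0,c_0]$ with $\|G\|_{\{X\}}\leq C_3Q^{-m(G)}$ is semialgebraic of bounded complexity, so it has $O(1)$ components. Among the components containing a crowded $I$ with $G_I=G$, let $J(G)$ be a longest one. The total length of the crowded intervals is then $\ll\sum_G|J(G)|$.

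Put $R=cQ$, with $c$ a small constant; we may assume $R\geq4$. By~\eqref{eq:norms}, $\|G\|_{RJ(G)}\ll c$. Since $G$ takes integer values, it vanishes at every element of $\cS$ with $X\in RJ(G)$. Two different forms $G$ and $\tilde G$ have at most eight common zeros in $\mathbb P^1\times\mathbb P^1$, by B\'ezout's theorem. As $J(\tilde G)$ contains a crowded interval, it follows that
\[J(\tilde G)\not\subseteq RJ(G).\]
Applying this with $J(G)$ the longer of the two, we see that the intervals $\frac R4J(G)$ are pairwise disjoint. Their centres lie in $[-c_0,c_0]$. If at least two forms occur, then none of these intervals contains all of $[-c_0,c_0]$, so they lie in $[-3c_0,3c_0]$. Hence $\sum_G|J(G)|\ll1/Q$, as required.

\emph{Step 3: a single form.} Suppose that only one form $G$ occurs. It vanishes at all elements of $\cS$ in crowded intervals. Write it as a polynomial $P(X,Y)$, scaled so that its largest coefficient has absolute value $1$. The curve $Y=f(X)$ is irreducible of degree $3$ in $X$, so the linear map
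\[P\mapsto(1+3\varsigma X^2)^2P(X,f(X))\]
is injective on polynomials of degree at most $2$ in each variable. The image of $P$ thus has degree at most $8$ and a coefficient $\gg1$, and it is $O(\delta)$ at the values of $X$ in question. These values therefore lie in $O(1)$ intervals of length $O(\delta^{\frac18})$. The crowded intervals have total length $\ll\delta^{\frac18}+h\ll1/Q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}
It remains to prove~\eqref{eq:hard}, and we may assume that $N$ is large. By~\eqref{eq:trivial} we may also assume $\min(A,U)^2>N^{\frac23-\frac1{500}}$. Then
\[\max(A,U)^2\delta\leq N/\min(A,U)^4\leq N^{-\frac14},\]
so~\eqref{eq:sep} holds. If $Z\leq N^{1.975}$, then $E\asymp NZ^{-\frac12}$ and Lemma~\ref{lemma:interval} gives
\[\#\cS\ll NZ^{-\frac12}+N^{\frac12}Z^{\frac1{12}}\leq NZ^{-\frac12}+N^{\frac23-\frac1{480}}.\]
If $N^{1.975}\leq Z\leq N^{2.01}$, then Lemma~\ref{lemma:crowded} gives
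\[\#\cS\ll Z^{0.33}+NZ^{-0.17}\leq N^{0.6633}+N^{0.66425}\ll N^{\frac23-\frac1{500}}.\qquad\qed\]

\section{Counting integral points}
For the applications we allow congruence conditions. For finitely many primes $p$, fix a set $\Omega_p\subseteq\ZZ_p^3$ defined modulo a power of $p$, and put $\Omega_p=\ZZ_p^3$ for the other primes. Call a point \emph{admissible} if $(x,y,B)\in\Omega_p$ for all $p$. Let
\[W_p\coloneqq\{\tau\in\QQ_p^2:(x(\tau),y(\tau),B(\tau))\in\Omega_p\},\qquad
\fS\coloneqq\prod_p\Big(1-\frac1p\Big)^\rho\operatorname{vol}(W_p).\]
Implied constants may now depend on these conditions.

An element of $W_p$ outside $\ZZ_p^2$ has the form $(r,s)/p^e$, with $s$ a unit and $r/s$ congruent to a square root $w$ of $k$ modulo $p^{3e}$. This divides $W_p$ into pieces indexed by $(p^e,w)$, with $e=0$ for the part in $\ZZ_p^2$. If $\Omega_p=\ZZ_p^3$, each piece with $e\geq1$ has volume $(1-\frac1p)p^{-e}$, so $\operatorname{vol}(W_p)=\sigma_p$. A type $(d,w)$ selects one piece for each $p$. Let $\nu(d,w)$ be the product of their volumes.

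\begin{lemma}\label{lemma:sum}
For $V\geq2$,
\[\sum_{\mu(d,w)\leq V}\nu(d,w)=\gamma\fS\cdot(3\log V)^\rho+O\big((\log V)^{\rho-1}\big).\]
\end{lemma}
\begin{proof}
If $k$ is not a square, comparing Euler factors gives $\sum\nu(d,w)d^{-z}=\zeta_K(1+z)H(z)$, where $H$ converges absolutely for $\Re z>-\frac12$. The residue at $z=0$ is $\fS$, so the sum over $d\leq V^2$ is $2\fS\log V+O(1)$.

If $k$ is a square, then
\[\sum\nu(d,w)d_1^{-z_1}d_2^{-z_2}=\zeta(1+z_1)\zeta(1+z_2)H(z_1,z_2),\]
where $H$ converges absolutely for $\Re z_1,\Re z_2>-\frac12$ and $H(0,0)=\fS$. The quadrilateral $a,b\geq0$, $2a-b\leq1$, $2b-a\leq1$ has area $\frac12$. Hence, for given $m_1$ and $m_2$, the sum of $1/(n_1n_2)$ over those $(d_1,d_2)=(m_1n_1,m_2n_2)$ with $\mu\leq V$ is
\[\tfrac12(\log V)^2+O\big(\log V\cdot\log(2m_1m_2)\big).\]
Summing against the coefficients of $H$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:points}}
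Put $L=\log N$ and $T=L^{10}$. We prove more generally that the number of admissible, non-exceptional points with $B\leq N$ is
\begin{equation}\label{eq:general}
\gamma\mathcal A\fS N^{\frac23}L^\rho+O(N^{\frac23}L^{\rho-1}\log L).
\end{equation}
Let
\[\cR\coloneqq\{\tau\in\RR^2:0<B(\tau)\leq N,\ N^{\frac23}/T\leq|x(\tau)|\leq N^{\frac23}T\}.\]
On $\cR$ we have $|\tau|\ll N^{\frac13}T$. The parts of the region $0<B(\tau)\leq1$ where $|x|>T$ and $|x|<1/T$ have areas $O(T^{-\frac12})$ and $O(T^{-1}\log T)$. By homogeneity,
\[\area(\cR)=\mathcal AN^{\frac23}+O(N^{\frac23}T^{-\frac12}).\]

\begin{lemma}\label{lemma:outside}
The set of non-exceptional points with $B\leq N$ and the set of points with $\tau\in\cR$ differ by $O(N^{\frac23})$ elements.
\end{lemma}
\begin{proof}
First take $|x|<N^{\frac23}/T$. The element $y+B\theta$ has norm $x^3$. The number of ideals of norm $|x|^3$ is at most the number of divisors of $|x|^3$, and each has $O(L)$ generators of size $O(N)$. So there are $\ll N^{\frac23}T^{-1}L^4$ such points.

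Next take a non-exceptional point with $|x|>N^{\frac23}T$; then $x>0$. It is the rescaling by some $n$ of a primitive point with $B\leq N_n$ and $N_n^{2/3}T<x\leq N_n^{2.01}$, where $N_n=N/n^3$. There are $O(L^2)$ possible blocks. Summing~\eqref{eq:hard} over the blocks and over dyadic $Z$ bounds the number of these points by
\[\ll L^2\sum_{n\leq N^{1/3}}\Big(N_n^{\frac23}T^{-\frac12}+N_n^{\frac23-\frac1{500}}L\Big)\ll N^{\frac23}.\]

Finally, an exceptional point is a rescaling of a primitive point with $x>B^2$. By~\eqref{eq:easy}, with $(2Z)^{\frac12}$ in place of $N$, there are $\ll Z^{\frac12}(\log2Z)^2$ such primitive points with $Z\leq x\leq2Z$. Each has at most $(N^{\frac23}T/Z)^{\frac12}$ rescalings in $\cR$. So $\cR$ contains $\ll N^{\frac13}T^{\frac12}L^3$ exceptional points.
\end{proof}

It remains to count the admissible points in $\cR$. Let $\Lambda$ be a lattice whose shortest non-zero vector has length $\ell$. Davenport's lemma~\cite{Davenport}, applied in a reduced basis, shows that any coset of $\Lambda$ has
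\begin{equation}\label{eq:davenport}
\frac{\area(\cR)}{\operatorname{covol}(\Lambda)}+O\Big(1+\frac{N^{\frac13}T}\ell\Big)
\end{equation}
elements in $\cR$. By~\eqref{eq:q}, admissibility is a condition on $(a,s)$ to a fixed modulus. We detect $\gcd(s,d)=1$ by inclusion--exclusion, which involves $O(2^{\omega(d)})$ cosets of sublattices of $\Lambda_{d,w}$. By Lemma~\ref{lemma:shape}(1), the number of admissible points of type $(d,w)$ in $\cR$ is
\begin{equation}\label{eq:type}
\nu(d,w)\area(\cR)+O\Big(2^{\omega(d)}\Big(1+\frac{N^{\frac13}T\mu}d\Big)\Big).
\end{equation}

Take $V=N^{\frac13}T^{-2}$. Each $d$ occurs in $O(2^{\omega(d)})$ types, by Lemma~\ref{lemma:ideal}. The errors from the types with $\mu\leq V$ therefore add up to
\[\ll\sum_{d\ll V^2}4^{\omega(d)}\Big(1+\frac{N^{\frac23}}{Td}\Big)\ll N^{\frac23}T^{-1}L^4.\]
By Lemma~\ref{lemma:sum}, these types contribute~\eqref{eq:general}.

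Any other type with a point in $\cR$ has $V<\mu\ll N^{\frac13}T$, by Lemma~\ref{lemma:shape}(1). Such types lie in $O(L^{\rho-1}\log T)$ blocks. By Lemma~\ref{lemma:small}, and by~\eqref{eq:easy} applied with $(N/n^3,Z/n^2)$, each block contributes
\[\ll N^{\frac23}+\sum_{n\leq N^{1/3}}\ \sum_{\substack{C_1N^{2/3}\leq Z\leq N^{2/3}T\\ Z\text{ dyadic}}}\Big(\frac N{n^2Z^{\frac12}}+\frac{Z^{\frac12}}n\Big)\ll N^{\frac23}.\]
This proves~\eqref{eq:general}. Theorem~\ref{theorem:points} is the case without congruence conditions.\qed

\subsection{Proof of Theorem~\ref{theorem:abc} and Corollary~\ref{cor:disc}}
Take a primitive point with $x\geq C_1B^{\frac23}$, so that $y^2\asymp x^3$. In the notation of Lemma~\ref{lemma:corr}, we have $r^2-ks^2=gd^3$, and the common factor of the three terms divides $k$. The $abc$ conjecture gives
\[\frac{y^2}{g^2}=r^2\ll_\epsilon(|r|sgd)^{1+\epsilon}=\Big(\frac{|y|Bx}{g^2}\Big)^{1+\epsilon}.\]
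Hence $x\ll_\epsilon B^{2+\epsilon}$ for every $\epsilon>0$. This bound passes to rescalings, so only finitely many points have $x>B^{2.01}$. There are thus $O(N^{\frac13})$ exceptional points with $B\leq N$, and~\eqref{eq:general} holds for the number of all admissible points. This proves Theorem~\ref{theorem:abc}.

For the corollary take $k=-1728D$, which is a square exactly when $D=-3$. By Kraus~\cite[Proposition~2]{Kraus}, the invariants $(c_4,c_6)$ of integral Weierstrass equations with discriminant $DB^2$ and $j\neq0$ are those elements of $E_B^*(\ZZ)$ for which $v_3(c_6)\neq2$ and
\[c_6\equiv-1\bmod4,\qquad\text{or}\qquad16\mid c_4\ \text{ and }\ c_6\equiv0,8\bmod32.\]
Use these conditions to define $\Omega_2$ and $\Omega_3$. Then $W_p\supseteq36\ZZ_p^2$, so $\fS>0$. The invariants of the integral equations of a given curve are the rescalings of the minimal ones by $n=u^2$ with $u\geq1$, and these multiply $B$ by $u^6$. M\"obius inversion shows that the number of curves is asymptotic to
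\[\zeta(4)^{-1}\gamma\mathcal A\fS N^{\frac23}(\log N)^\rho,\qquad N=(X/|D|)^{\frac12}.\qquad\qed\]

\subsection{Proof of Theorem~\ref{theorem:curves}}
We use only the points in $\cR$ with $\mu\leq N^{\frac1{1000}}$, so that $d\ll N^{\frac1{500}}$.

\begin{lemma}\label{lemma:cubefree}
Among these points, $\gg N^{\frac23}L^\rho$ have $B$ cube-free.
\end{lemma}
\begin{proof}
Suppose that $p\nmid2k$ and $p^3\mid B=sq$, in the notation of~\eqref{eq:q}. If $p$ divides both $s$ and $q$, then $p\nmid d$, so $p\mid a$. Otherwise $p^3\mid s$ or $p^3\mid q$. As $q$ has discriminant $4k$, we conclude that $\tau$ lies in $p\Lambda_{d,w}$ or in one of at most three sublattices of index $p^3$. In the latter case $p\ll N^{\frac29}T$, since $s,q\ll N^{\frac23}T$.

Fix $z>|2k|$, and impose the conditions $p^3\nmid B$ for $p\leq z$. For $p\nmid2k$, the same argument shows that this removes a proportion $O(p^{-2})$ of each piece of $W_p$. Every $W_p$ retains positive volume, as it contains a neighbourhood of $(0,1)$ or of $(1,1)$. So $\fS$ is bounded below independently of $z$. By~\eqref{eq:type} and Lemma~\ref{lemma:sum}, for large $N$ at least $cN^{\frac23}L^\rho$ of our points are admissible, with $c>0$ independent of $z$.

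Now apply~\eqref{eq:davenport} to the sublattices above for $z<p\leq N^{\frac13}$. The number of points of a given type with $p^3\mid B$ for some $p>z$ is
\[\ll\frac{N^{\frac23}}{zd}+N^{\frac59+\frac1{1000}}T^2.\]
By~\eqref{eq:block}, the total over all types is $\ll N^{\frac23}L^\rho/z+N^{0.57}$, with an implied constant independent of $z$. It remains to take $z$ large.
\end{proof}

We must show that these points do not lie on too few curves. The binary cubic form $B(\tau)$ has no repeated factor, so $B(\tau)=B(\tilde\tau)$ is a non-singular cubic surface in $\mathbb P^3$. By Heath-Brown~\cite[Theorem~10]{HB}, such a surface has $O_\epsilon(H^{\frac{52}{27}+\epsilon})$ primitive integer points of size at most $H$ away from its $27$ lines. Summing over common factors gives the same bound without primitivity.

Two of our points with the same $B$ give an integer point $d\tilde d\cdot(\tau,\tilde\tau)$ on this surface, of size $\ll N^{\frac13+\frac1{250}}T$. There are $O(N^{\frac1{250}})$ values of $d\tilde d$. So only $O(N^{0.66})$ pairs $(\tau,\tilde\tau)$ lie off the lines, and we discard every $\tau$ that occurs in such a pair.

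For a remaining $\tau$, each line contains $(\tau,\tilde\tau)$ for at most one $\tilde\tau$. Otherwise the form $B$ would be a non-zero constant along an affine line, which would give it a triple root. Hence each value of $B$ is taken by at most $27$ of the remaining points, and Theorem~\ref{theorem:curves} follows from Lemma~\ref{lemma:cubefree}.\qed

\end{document}
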